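# Capture of a fast impurity by a one-dimensional Bose–Einstein condensate: exact many-body results

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collisions of an impurity with a trapped one-dimensional Bose–Einstein condensate have been studied mainly by simulation. We solve this problem in a limit of large atom number $N$ and large impurity speed $v_0$, starting from the many-body Schrödinger equation with contact interactions. The impurity–boson coupling $g_{12}$ may have either sign, and the impurity mass may be anything above one third of the boson mass. We first prove an exponential law for the probability of crossing the cloud without energy loss. When the kinetic energy dominates the mean-field and trap potentials, we then determine the full law of the impurity's position and velocity. The impurity either leaves after finitely many collisions or is stopped inside the cloud in a finite time. The transmission, reflection and capture probabilities are explicit functions of the mass ratio and of $\lambda=Ng_{12}^2/(\hbar v_0)^2$. For $^{41}$K on $^{87}$Rb, the reflection probability stays below $0.115$ and the capture probability tends to $0.885$ at large $\lambda$. No product state, and hence no solution of coupled Gross–Pitaevskii equations, reproduces this dynamics.

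## 1. Introduction

The slowing of a particle by a quantum medium is the dynamical side of the polaron problem. Ultracold atoms give direct access to it in one dimension (1D) [1,2]. Lingua, Lepori, Minardi, Penna and Salasnich [3] considered a $^{41}$K impurity that hits a $^{87}$Rb condensate from outside. Integrating two coupled Gross–Pitaevskii equations (GPEs), they found transmission at weak coupling and reflection at strong repulsion. At intermediate coupling of either sign they found a sudden capture after a few oscillations. They left open the role of effects beyond mean field.

Later simulations that include correlations showed energy transfer and entanglement between the impurity and a trapped cloud [4,5]. Analytical work has relied on perturbation theory, as for the drag force [6] and the golden-rule kinetic equations of Refs. [7–9]. Closest to our problem is the stochastic model of Castelnovo, Caux and Simon [9], which assumes that the gas is in its ground state before every collision. Rigorous results concern other settings. They include a Boltzmann equation for an electron coupled to phonons in three or more dimensions [10], and friction on a classical tracer [11]. The Bogoliubov–Fröhlich dynamics has been derived for a locally flat three-dimensional condensate, over times of order one [12].

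To our knowledge, the outcome of the collision with a finite cloud has not been derived from the many-body dynamics. We derive it here. The collision rate that we obtain is the golden-rule rate, which is not new. What is new is the proof that it governs the exact evolution through infinitely many collisions, up to and including capture, together with the resulting exit probabilities.

Section 2 defines the system and the limit, and Section 3 introduces the limiting process. Section 4 states the two theorems and computes the probabilities. Section 5 concludes, and the Appendix proves the theorems.

## 2. Properties of the system

Set $\hbar$, the boson mass and the size of the cloud equal to one. For one impurity atom of mass $M$,

$$
H=\frac{P^2}{2M}+\frac{M\omega^2X^2}{2}+\int\psi^\dagger\Big(\frac{p^2}{2}+V_B\Big)\psi+\frac{g_1}{2}\int\psi^\dagger\psi^\dagger\psi\psi+g_{12}\,\psi^\dagger(X)\psi(X).
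$$

The trap $V_B$ is smooth and bounded, for instance a harmonic well that flattens far from the cloud. We take $g_1=\beta/N$ with fixed $\beta\ge0$. Let $\phi>0$ be the normalized Gross–Pitaevskii ground state,

$$
-\tfrac12\phi''+V_B\phi+\beta\phi^3=\mu\phi .
$$

The gas starts in the coherent state with amplitude $\sqrt N\phi$, so its atom number is Poissonian with mean $N$.

In these units the impurity speed is a large number $v_0=L$. We write $g_{12}=\gamma L/\sqrt N$, so that $\lambda=\gamma^2$, and take the limit

$$
L\to\infty,\qquad \gamma\ \text{fixed},\qquad N\ge L^{3/2},\qquad \frac{\sqrt N}{L}\to\kappa<\infty,\qquad \frac{\omega}{L}\to\bar\omega<\infty . \tag{1}
$$

The gas is then weakly interacting, and one de Broglie wavelength of the impurity contains many atoms. The case $\kappa>0$ is the ordinary mean-field limit of the gas, with $g_{12}$ of order one and impurity energy proportional to $N$.

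From now on lengths are in units of $1/L$ and energies in units of $L^2$. The impurity energy is $E=M/2$, and the cloud has size $L$. We use the slow variables $\xi=X/L$ and $\tau=t/L$. The impurity feels the potential

$$
U_L(\xi)=\frac{M\omega^2\xi^2}{2L^2}+\frac{\gamma\sqrt N}{L}\phi(\xi)^2\ \longrightarrow\ U(\xi)=\frac{M\bar\omega^2\xi^2}{2}+\gamma\kappa\,\phi(\xi)^2 .
$$

It starts in the right-moving wave packet

$$
L^{-1/2}A^{\rm in}(\xi)\,e^{iLS_0(\xi)},\qquad S_0'=\sqrt{2M(E-U_L)},
$$

where $A^{\rm in}$ is smooth, normalized and compactly supported.

Fix a time $\tau_*$. We assume $U<E$ on a compact interval $I$ whose interior contains the classical trajectories of the packet up to $\tau_*$. If $U=0$, we let $I$ contain in its interior all points within distance $\tau_*$ of the packet. Put $U_*=\inf_{\mathbb R}U$ and $U^*=\max_IU$.

## 3. Theoretical approach

Following the coherent-state method [13], write $\psi(x)=\sqrt{N/L}\,\phi(x/L)+a_x$. The field $a_x$ starts in its vacuum $\Omega$. Let $\hat N$ be the atom number, $\mathcal N=\int a^\dagger a$, and $H_f=\int a^\dagger(p^2/2)a$. Up to a constant, $H-\mu\hat N/L^2$ is exactly $H_0+V_1+V_2+W$, where

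$$
H_0=H_I+H_f,\qquad H_I=\frac{P^2}{2M}+U_L(\xi),
$$

$$
V_1=\frac{\gamma\phi(\xi)}{\sqrt L}(a_X+a_X^\dagger),\qquad V_2=\frac{\gamma}{\sqrt N}a_X^\dagger a_X,
$$

$$
\begin{aligned}
W={}&\frac1{L^2}\int\Big[(V_B-\mu+2\beta\phi^2)a^\dagger a+\frac\beta2\phi^2(a^\dagger a^\dagger+aa)\Big]\\
&+\frac{\beta}{\sqrt{NL^3}}\int\phi\,(a^\dagger a^\dagger a+a^\dagger aa)+\frac{\beta}{2NL}\int a^\dagger a^\dagger aa .
\end{aligned}
$$

In $W$ the functions are evaluated at $x/L$. We denote the exact state in this representation by $\Psi(t)$.

An elastic collision with an atom at rest changes the impurity velocity from $v$ to $\alpha v$ and gives the atom the velocity $(1+\alpha)v$, where

$$
\alpha=\frac{M-1}{M+1}.
$$

The recoil atom is faster than the impurity exactly when $M>1/3$. It can then never be caught again, and this will be the source of irreversibility.

For $U=0$, define the *collision process* $(\xi_\tau,v_\tau)$ as follows. It starts with $v=1$ and with $\xi$ distributed as $|A^{\rm in}|^2$. It moves freely, and it jumps

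$$
v\to\alpha v\qquad\text{at rate}\qquad \lambda\,\phi(\xi)^2/|v| . \tag{2}
$$

The rate grows as the impurity slows down, so infinitely many jumps can occur in a finite time. From then on the process stays where it is, with $v=0$. For $M=1$ a single jump stops it.

## 4. Analytical results

### 4.1. Survival in the mean-field potential

Let $v(\xi)=\sqrt{2(E-U(\xi))/M}$, and let $\xi^{\rm cl}_\tau$ be the classical trajectory starting at $\xi$. Define

$$
P_0(\tau)=\int d\xi\,|A^{\rm in}(\xi)|^2\exp\Big(-\lambda\int_\xi^{\xi^{\rm cl}_\tau}\frac{\phi(\xi')^2}{v(\xi')^2}\,d\xi'\Big).
$$

**Theorem 1.** *Assume (1) and*

$$
E-U_*<\frac{4M}{M+1}\,(E-U^*). \tag{3}
$$

*For $\tau\le\tau_*$ and every small $\delta>0$, the energy $H_I$ measured in the state $\Psi(\tau L)$ satisfies*

$$
\operatorname{Prob}\big(|H_I-E|<\delta\big)\to P_0(\tau),
$$

$$
\operatorname{Prob}\big(H_I\le E-(1-\alpha^2)(E-U^*)+\delta\big)\to1-P_0(\tau).
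$$

Thus the impurity keeps all of its energy or loses a large part of it. For $^{41}$K in $^{87}$Rb, $1-\alpha^2\simeq0.87$, and (3) allows $U^*-U_*$ to reach about $22\%$ of $E-U_*$.

### 4.2. The collision cascade and impurity trapping

**Theorem 2.** *Assume (1) with $\kappa=\bar\omega=0$, and let $M>1/3$. For every $\tau\ge0$, every $f\in C_c^\infty(\mathbb R)$ and every bounded continuous $h$,*

$$
\big\langle\Psi(\tau L),\,f(X/L)\,h(P/M)\,\Psi(\tau L)\big\rangle\ \longrightarrow\ \mathbb E\big[f(\xi_\tau)h(v_\tau)\big].
$$

The theorem holds before and after the stopping time. Capture here means that the speed falls to $o(v_0)$ and that the impurity stays at a fixed place in the cloud on the time scale of a crossing.

### 4.3. Transmission and reflection

We now start the process far to the left and let $\tau\to\infty$. Take $M\ne1$; for $M=1$ the impurity is transmitted with probability $e^{-\lambda}$ and is otherwise captured. Set $q=\alpha^2$ and $\varsigma=\alpha|\alpha|$.

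Use the optical depth $u=\lambda\int_{-\infty}^\xi\phi^2\in(0,\lambda)$ as coordinate. By (2), the flight after the $k$-th collision changes $u$ by $\varsigma^k\mathsf e_k$, where the $\mathsf e_k$ are independent exponential variables of mean one. The profile $\phi$ has dropped out.

If the walk never leaves $(0,\lambda)$, it converges almost surely to an interior point. The flight times are then of order $|\alpha|^k\mathsf e_k$ and have a finite sum, so the impurity is captured in a finite time.

Let $p_k$ be the probability of leaving after exactly $k$ collisions, with velocity $\alpha^kv_0$. The exit point is $u_k=\lambda$ if $\alpha^k>0$ and $u_k=0$ otherwise. Put $\Delta_j=\prod_{i=1}^j(1-\varsigma^{-i})$, with $\Delta_0=1$. Then all the $p_k$ follow from the triangular system

$$
\sum_{k=0}^{j}\frac{p_k\,\exp(\varsigma^{-j}u_k)}{\Delta_{j-k}}=\frac1{\Delta_j},\qquad j=0,1,2,\dots \tag{4}
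$$

To derive it, let $\jmath_k(u)$ be the probability that flight $k$ crosses $u$, signed by its direction. These currents obey

$$
\jmath_k'=-\varsigma^{-k}\jmath_k+\varsigma^{-(k-1)}\jmath_{k-1},\qquad \jmath_{-1}=0 .
$$

Since $\Delta_i=(1-\varsigma^{-i})\Delta_{i-1}$, the function $e^{\varsigma^{-j}u}\sum_{k\le j}\jmath_k(u)/\Delta_{j-k}$ has zero derivative. The incoming currents vanish except for $\jmath_0(0)=1$, and the outgoing ones are $\pm p_k$. Equating the values at $u=0$ and $u=\lambda$ gives (4).

The transmission and reflection probabilities $T$ and $R$ are the sums of the $p_k$ over exits to the right and to the left. The capture probability is $1-T-R$.

**Heavy impurity.** For $M>1$ we have $R=0$ and $T=\operatorname{Prob}(\sum_kq^k\mathsf e_k>\lambda)$. The law of this sum is known [14]. Partial fractions in its Laplace transform $\prod_k(1+q^ks)^{-1}$ give

$$
T=\frac1{(q;q)_\infty}\sum_{j\ge0}\frac{(-1)^jq^{j(j+1)/2}}{(q;q)_j}\,e^{-\lambda/q^j},\qquad (q;q)_j=\prod_{i=1}^j(1-q^i).
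$$

**Light impurity.** For $1/3<M<1$, the first two equations of (4) give

$$
p_0=e^{-\lambda},\qquad p_1=\frac{q}{1+q}\big(1-e^{-\lambda(1+q)/q}\big).
$$

Transmission requires $\sum_iq^{2i}\mathsf e_{2i}>\lambda$. Averaging first over $\mathsf e_0$, we obtain

$$
e^{-\lambda}\le T\le e^{-\lambda}\prod_{i\ge1}(1-q^{2i})^{-1}.
$$

For odd $k$, $p_k$ increases with $\lambda$, because the right boundary recedes. For odd $j$, the even-$k$ terms in (4) vanish as $\lambda\to\infty$. Euler's identity gives

$$
\mathcal G(x):=\sum_{j\ge0}\frac{x^j}{\Delta_j}=\prod_{i\ge1}(1-\varsigma^ix).
$$

The limiting equations for odd $j$ therefore say that

$$
\sum_{k\ \rm odd}p_kx^k=\frac{\mathcal G(x)-\mathcal G(-x)}{\mathcal G(x)+\mathcal G(-x)} .
$$

Setting $x=1$, we find that $R$ increases to

$$
R_\infty=\tanh\Big(\sum_{i\ge1}(-1)^{i-1}\operatorname{artanh}q^i\Big). \tag{5}
$$

For $^{41}$K on $^{87}$Rb, $q\simeq0.129$ and $R_\infty\simeq0.1146$. A thick cloud thus captures about $88.5\%$ of the impurities.

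### 4.4. Comparison with mean-field capture

The coupled GPEs evolve a product of an impurity state and a gas state. The proof of Theorem 1 shows that, asymptotically, the impurity keeps its energy if and only if the gas contains no recoil atom. These two alternatives are orthogonal in both factors. By the Cauchy–Schwarz inequality,

$$
\limsup_{L\to\infty}\ \sup_{\text{product }\Phi,\ \|\Phi\|=1}|\langle\Phi,\Psi(\tau L)\rangle|^2\le\max\{P_0(\tau),\,1-P_0(\tau)\}.
$$

Mean-field theory therefore fails by a finite amount, even though the coupling is weak and $N\to\infty$.

As in Ref. [3], capture is abrupt and occurs for both signs of $g_{12}$. In the exact dynamics, however, it already occurs on the first passage, with a probability that does not vanish as $N\to\infty$.

For orientation, the parameters of Ref. [3] give $\lambda\simeq12\,(g_{12}/g_1)^2$. At $|g_{12}|=g_1/2$ this is $\lambda\simeq3$, for which our formulas give $T\simeq0.05$, $R\simeq0.11$ and a capture probability of about $0.835$. These figures are only an extrapolation. That system has $N=300$, $L\simeq250$, five impurity atoms and sizeable potentials, so it lies outside the regime of Theorem 2.

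## 5. Conclusions

We have derived the outcome of a fast impurity–condensate collision from the 1D many-body Schrödinger equation. The results are an exponential survival law in the mean-field potential and, when that potential is negligible, the complete cascade leading to capture. The exit probabilities depend only on the mass ratio and on $\lambda$. Equation (5) is a parameter-free prediction for experiments.

The theorems concern one impurity atom, at zero temperature, on the time scale of a crossing. They do not cover $M\le1/3$, mean-field barriers that exceed the incident energy, or the later slow motion in which solitons may form. Several impurity atoms should add stimulated emission to the spontaneous process found here, and this may connect our results with the delayed capture of Ref. [3].

## Appendix. Proof of the theorems

The proof has four steps. We truncate the number of excitations, show that recoil atoms escape, construct an approximate solution for the first $K$ flights, and use energy conservation to control the remainder.

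Set $n=\lfloor L^{3/4}\rfloor$, $\ell=L^{1/100}$ and $t_*=\tau_*L$. Constants $C$ do not depend on $L$. Let $\|\Psi\|_1^2=\langle\Psi,(H_0+C_0)\Psi\rangle$, where $U_L+C_0\ge1$. Identities containing contact terms are meant as quadratic forms.

### A.1. Truncation

Let $\mathcal H_n$ be the subspace $\mathcal N\le n$. The inequality $|f(x)|^2\le\|f\|\|f'\|$ gives, on $\mathcal H_n$,

$$
\|a_X\Psi\|\le Cn^{1/4}\|(1+H_f)^{1/2}\Psi\|,\qquad\int\|a_xa_x\Psi\|^2dx\le Cn^{3/2}\|\Psi\|_1^2 . \tag{A1}
$$

Since $N\ge L^{3/2}$, it follows that, for each fixed $X$,

$$
\pm(V_1+V_2)\le CL^{-5/16}(1+H_f)\quad\text{on }\mathcal H_n . \tag{A2}
$$

Let $\tilde H$ be the compression of $H_0+V_1+V_2$ to $\mathcal H_n$, and put $\tilde\Psi(t)=e^{-it\tilde H}\Psi(0)$.

**Lemma 1.** $\sup_{t\le t_*}\|\Psi(t)-\tilde\Psi(t)\|\to0$.

*Proof.* The impurity–gas interaction is bounded in absolute value by half the kinetic energy of the gas plus $C\hat N/N$. The atom number is conserved, and the initial energy is $O(1)$. The shift by the condensate costs kinetic energy $O(N/L^2)=O(1)$. Energy conservation thus gives $\|\Psi(t)\|_1\le C$. By (A2), the same holds for $\tilde\Psi$.

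Next we show that, on $\mathcal H_n$,

$$
|\langle\Psi',W\Psi''\rangle|\le CL^{-9/8}\|\Psi'\|_1\|\Psi''\|_1 .
$$

By (A1), the $a^\dagger a$, cubic and quartic terms are of order $L^{-5/4}$, $L^{-21/16}$ and $L^{-11/8}$. For the pair term put $F=\phi^2(\cdot/L)$ and $G_y(x)=\frac12e^{-|x-y|}$. Since $\delta_y=G_y-\partial_y^2G_y$,

$$
\int F\,a_xa_x\,dx=\int\big[a(FG_y)\,a_y+a(F\partial_yG_y)\,\partial_ya_y\big]dy .
$$

We have $\int\|a^\dagger(FG_y)\Psi'\|^2dy\le C(L+n)\|\Psi'\|^2$, and likewise with $\partial_yG_y$. The pair term is therefore $O(L^{-2}L^{1/2}n^{1/2})=O(L^{-9/8})$.

Now use a number cutoff, as in Ref. [15]. Let $f_n=f(\mathcal N/n)$, where $f$ is smooth, $0\le f\le1$, $f=1$ below $1/4$ and $f=0$ above $1/2$. Then

$$
\frac{d}{dt}\langle\Psi,f_n\tilde\Psi\rangle=i\langle\Psi,([V_1,f_n]+Wf_n)\tilde\Psi\rangle=O(L^{-1/2}n^{-3/4}+L^{-9/8})=O(L^{-17/16}).
$$

Hence $\langle\Psi,f_n\tilde\Psi\rangle\to1$. The same computation gives $\langle\tilde\Psi,f_n\tilde\Psi\rangle\to1$. Since $\|f_n\tilde\Psi\|\le1$, both states approach $f_n\tilde\Psi$. ∎

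### A.2. Escape of recoil atoms

For Theorem 1 take $K=1$, and let $J_1$ be a slight enlargement of the interval $(1+\alpha)v(I)$. For Theorem 2 take any $K$ (with $K=1$ if $M=1$), and let $J_1,\dots,J_K$ be small disjoint intervals around the momenta $(1+\alpha)\alpha^{j-1}$.

Choose $0\le\chi_j\le1$ in $C_c^\infty(J_j)$, equal to one near those momenta. Let $\sigma_j$ be the sign of $J_j$, and put

$$
m_j=\min_{p\in J_j}|p|,\qquad E_k=E-\tfrac12\sum_{j\le k}m_j^2 .
$$

For small enough intervals,

$$
\sqrt{2(E_k-U_*)/M}<\min_{j\le k}m_j,\qquad 1\le k\le K. \tag{A3}
$$

In the first case this is condition (3). In the second it follows from $|\alpha|<1+\alpha$.

Label $k$ recoil atoms by defining

$$
u_k[\Xi]=\chi_1(p_1)\cdots\chi_k(p_k)\,a_{x_1}\cdots a_{x_k}\Xi\ \in\ L^2(\mathbb R^k)\otimes\mathcal H_{n-k}.
$$

On this space let $\mathcal K_k=\tilde H+\sum_jp_j^2/2$, with $\tilde H$ compressed to $\mathcal H_{n-k}$. We include $\sum_jp_j^2/2$ in $\|\cdot\|_1$ and write $y_j=x_j-X$. The commutation relations give

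$$
u_k[\tilde H\Xi]=\mathcal K_ku_k[\Xi]+Q_k[\Xi], \tag{A4}
$$

$$
Q_k[\Xi]=\sum_j\check\chi_j(y_j)\,1_{\mathcal N\le n-k}\Big(\frac{\gamma\phi(\xi)}{\sqrt L}+\frac{\gamma a_X}{\sqrt N}\Big)u_k^{(j)}[\Xi].
$$

Here $\check\chi_j$ is the Schwartz kernel of $\chi_j(p)$, and $u_k^{(j)}$ omits the $j$-th atom. Let $\mathcal S$ be the spectral subspace $\tilde H\le E+1$.

**Lemma 2.** *For $\Xi\in\mathcal S$ and $k\le K$,*

$$
\|u_k[\Xi]\|_1+L^{1/2}\|Q_k[\Xi]\|+\|u_K^*u_K\Xi\|\le C\|\Xi\| .
$$

*Proof.* We induct on the number of labelled atoms, allowing any list of intervals, including repetitions. Since $\chi_j^2\le Cp^2$, the norm of $u_k$ is bounded by the norm $\|\cdot\|_1$ at the previous level. By (A1), $\|Q_k\|\le CL^{-1/2}\sum_j\|u_k^{(j)}\|_1$.

By (A2), $\|u_k\|_1^2\le C\|u_k\|^2+C|\langle u_k,\mathcal K_ku_k\rangle|$. The last term is bounded by (A4), because $\tilde H$ is bounded on $\mathcal S$. This closes the induction.

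Finally, $u_K^*u_K=\prod_j\int a^\dagger\chi_j(p)^2a$. Normal ordering bounds its square by a finite sum of the quantities just estimated. ∎

The next estimate is of the type known as Kato smoothing [16]. For a time-dependent vector $F$, put

$$
\|F\|_*=\sup_{t\le t_*}\big(\|F\|+L^{1/2}\|(i\partial_t-E)F\|\big).
$$

**Lemma 3.** *Let $\Xi(t)\in\mathcal S$ solve $i\partial_t\Xi=\tilde H\Xi$, with $\|\Xi\|\le C$. Suppose $F(t)$ is supported where $\sigma_jy_j\ge\ell$ for all $j\le k$ and $\sigma_ky_k\le2\ell$. Then*

$$
\Big|\int_0^{t_*}\langle u_k[\Xi(t)],F(t)\rangle dt\Big|\le C\|u_k[\Xi(t_*)]\|\Big(\ell\int_0^{t_*}\|F\|^2dt\Big)^{1/2}+CL^{1/2}\|F\|_* .
$$

*Proof.* Write $u=u_k[\Xi]$, so that $i\partial_tu=\mathcal K_ku+Q_k$. Let $\tilde\chi=\prod_j\tilde\chi_j(p_j)$, where $\tilde\chi_j\in C_c^\infty(J_j)$ equals one on the support of $\chi_j$. Then $u=\tilde\chi u$. For small $\delta>0$, let $G=G(\tilde H)$ be a smooth cutoff equal to one below $E_k+\delta$ and zero above $E_k+2\delta$.

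*High energies.* On the range of $\tilde\chi(1-G)$ we have $\mathcal K_k-E\ge\delta$. So $\mathcal R=(\mathcal K_k-E)^{-1}\tilde\chi(1-G)$ is bounded, and

$$
\langle u,(1-G)F\rangle=-i\frac{d}{dt}\langle u,\mathcal RF\rangle-\langle Q_k,\mathcal RF\rangle+\langle u,\mathcal R(i\partial_t-E)F\rangle .
$$

By Lemma 2, the time integral is at most $CL^{1/2}\|F\|_*$.

*A velocity bound.* We use the wave-equation method of Cheeger, Gromov and Taylor [17]. By (A2), for large $L$,

$$
H':=\tilde H-U_*+\delta=\frac{P^2}{2M}+\mathcal B(X),\qquad\mathcal B(X)\ge0 .
$$

Let $w$ solve $\partial_\theta^2w+H'w=0$. For every smooth, bounded, nondecreasing $\eta\ge0$, the weighted energies

$$
\int\eta\Big(\pm X-\frac{\theta}{\sqrt{2M}}\Big)\Big(\|\partial_\theta w\|^2+\frac{\|\partial_Xw\|^2}{2M}+\langle w,\mathcal Bw\rangle\Big)dX
$$

do not increase with $\theta$. Thus $\cos(\theta\sqrt{H'})$ moves supports in $X$ by at most $|\theta|/\sqrt{2M}$.

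Up to a phase, $e^{-ir\tilde H}G=g_r(\sqrt{H'})$, where $g_r(\nu)=e^{-ir\nu^2}G(\nu^2+U_*-\delta)$. This function is even and supported in $|\nu|\le\nu_*=(E_k-U_*+3\delta)^{1/2}$. By nonstationary phase, its Fourier transform is $O(|\theta|^{-m})$, for every $m$, when $|\theta|\ge2(\nu_*+\delta)r+\delta\ell$.

Expanding in cosines, we see that $e^{-ir\tilde H}G$ moves $X$ by at most $\sqrt{2/M}\,(\nu_*+\delta)r+\ell/4$, up to an operator of norm $O((\ell+r)^{-m})$. With the same accuracy, $e^{-irp_j^2/2}\tilde\chi_j$ increases $\sigma_jx_j$ by at least $(m_j-\delta)r-\ell/4$. By (A3), there is $c>0$ such that, for all $d$ and all $r\ge0$,

$$
\big\|1_{\sigma_jy_j\le d+cr-\ell/2}\;e^{-ir\mathcal K_k}G\tilde\chi\;1_{\sigma_jy_j\ge d}\big\|\le C_m(\ell+r)^{-m}. \tag{A5}
$$

The same holds with $G^2\tilde\chi^2$.

*Low energies.* Express $u(t)$ by Duhamel's formula from the final time $t_*$. Each source term is localized near some $y_j=0$ and meets $G\tilde\chi F(t)$ evolved forward in time. By (A5), the source terms contribute $O(L^{-\infty})\|F\|_*$.

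What remains is the pairing of $u(t_*)$ with $\int e^{-i(t_*-t)\mathcal K_k}G\tilde\chi F\,dt$. Write the squared norm of this vector as a double integral over $t,t'$. By (A5) with $j=k$, its kernel decays rapidly for $|t-t'|\ge C\ell$. The squared norm is therefore at most $C\ell\int\|F\|^2dt$. ∎

### A.3. The approximate solution

Fix $\varepsilon>0$. The functions constructed below, and the $o(1)$ terms, may depend on $\varepsilon$. Constants multiplying $\varepsilon$ do not.

**Phases.** For $0\le k<K$ put $Z=(\xi,\xi_1,\dots,\xi_k)$, with $\xi_j=x_j/L$. Let $S_k(Z)$ solve

$$
\frac{(\partial_\xi S_k)^2}{2M}+\frac12\sum_j(\partial_{\xi_j}S_k)^2+U_L(\xi)=E .
$$

At level $k$ we write

$$
v=\partial_\xi S_k/M,\qquad \pi_j=\partial_{\xi_j}S_k,\qquad w=(1+\alpha)v,\qquad \sigma=\operatorname{sign}v .
$$

On the hyperplane $\xi_{k+1}=\xi$ we impose $S_{k+1}=S_k$ and $\partial_{\xi_{k+1}}S_{k+1}=w$. These data are compatible with the equation, by elastic kinematics. They are noncharacteristic, because $w-\alpha v=v\ne0$.

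Levels $k\ge1$ occur only in Theorem 2, where $U_L\to0$ smoothly on compact sets. The method of characteristics then gives $S_k$ on any fixed compact set for large $L$. It converges smoothly to a linear function with $v=\alpha^k$.

Let $D=\partial_\tau+v\partial_\xi+\sum_j\pi_j\partial_{\xi_j}$, and let $D_\infty$ be its limit. Differentiating the equation for $S_k$ gives $D\pi_j=0$. Hence $E_I=E-\frac12\sum_j\pi_j^2$ satisfies $DE_I=0$.

**Dressing.** Let $\tilde\phi$ be smooth, equal to $\phi$ on $I$, and supported in a slightly larger interval. Define

$$
B(Z;\xi')=\frac{-i\gamma\tilde\phi(\xi')}{\sqrt{2(E_I-U_L(\xi'))/M}} .
$$

Then $DB=0$, and $B(Z;\xi)=-i\gamma\phi(\xi)/|v|$ for $\xi\in I$. Let $\Theta$ be a smooth step from $0$ to $1$ on $[1,2]$. Put

$$
Y(y)=1_{\sigma y\le0}+1_{\sigma y>0}\,e^{iwy}\big(1-\Theta(\sigma y/\ell)\big),
$$

$$
b(x)=L^{-1/2}\big[B(Z;x/L)\,Y(x-X)+z_k(\tau,Z;x/L)\big],\qquad |b\rangle=e^{a^\dagger(b)}\Omega .
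$$

The function $Y$ describes the forward-scattered wave behind the impurity and the reflected wave ahead of it. The smooth function $z_k$ records earlier forward scattering. After rescaling, $b$ converges in $L^2$ to

$$
b_k^0(\xi')=B_\infty(Z;\xi')\,1_{\sigma(\xi'-\xi)\le0}+z_k(\tau,Z;\xi'),
$$

where $B_\infty$ is the limit of $B$.

**Amplitudes.** Let $z_k$ and $A_k(\tau,Z)$ be independent of $L$ and solve

$$
D_\infty z_k=0,\qquad D_\infty A_k+\Big(\frac12\operatorname{div}(v,\pi)+\frac{\lambda\phi^2}{|v|}+i\gamma\phi\,z_k(\tau,Z;\xi)\Big)A_k=0, \tag{A6}
$$

with the limiting velocities. At $\tau=0$ take $A_0=A^{\rm in}$, and choose $z_0$ so that $\|b_0^0\|\le\varepsilon$. On $\xi_{k+1}=\xi$ take

$$
A_{k+1}=-i\zeta\,\frac{\gamma\phi}{|v|}A_k,\qquad\|b_{k+1}^0-b_k^0\|\le\varepsilon . \tag{A7}
$$

The conditions on $z_0$ and $z_{k+1}$ are met by mollifying in $\xi'$. The cutoff $0\le\zeta\le1$ is smooth. It vanishes near $\tau=0$ and, for $k\ge1$, near $\sigma_k(\xi_k-\xi)\le0$. We choose it so that $(1-\zeta)A_k$ has $L^2$ norm at most $\varepsilon$ on the region $0\le\tau\le\tau_*$, $\sigma_k(\xi_k-\xi)>0$.

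The distances $\sigma_j(\xi_j-\xi)$ increase along characteristics. So, on the outgoing part of the support of $A_k$, all atoms $j<k$ are at a distance of order $L$ on their outgoing side.

From the definition of $b_k^0$,

$$
D_\infty\|b_k^0\|^2=\frac{\lambda\phi^2}{|v|}-2\gamma\phi\operatorname{Im}z_k(\tau,Z;\xi).
$$

Together with (A6), this shows that $\varrho_k=|A_k|^2e^{\|b_k^0\|^2}$ obeys the continuity equation with loss rate $\lambda\phi^2/|v|$. By (A7), this loss feeds $\varrho_{k+1}$, up to $O(\varepsilon)$ in $L^1$. Thus the $\xi$-marginal of $\varrho_k$ on the outgoing region is, within $C\varepsilon$, the density of impurities that have made $k$ collisions under (2).

**Two-atom correction.** Put $d(y)=B(Z;\xi)Y'(y)$ and

$$
h_2=-v(k_1+k_2)+\frac{(k_1+k_2)^2}{2M}+\frac{k_1^2+k_2^2}{2},\qquad \Lambda=(h_2-i\ell^{-5})^{-1}\frac{d\otimes d}{2M},
$$

where $h_2$ acts as a Fourier multiplier on $L^2(\mathbb R^2)$. We have $\|d\|^2\le C\ell$ and $\|\hat d\|_\infty\le C\ell$.

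The level sets of $h_2$ are ellipses, and the enclosed area is linear in the level. Hence $\int d^2k/(h_2^2+\ell^{-10})\le C\ell^5$. It follows that

$$
\|\Lambda\|_{H^2}\le C\ell^6,\qquad\Big\|h_2\Lambda-\frac{d\otimes d}{2M}\Big\|\le C\ell^{-1/2}. \tag{A8}
$$

Let $\hat\Lambda=\iint\Lambda(x-X,x'-X)\,a_x^\dagger a_{x'}^\dagger\,dx\,dx'$. Put $\Theta_k=\Theta(\sigma_ky_k/\ell)$ and $\Theta_0=1$. The approximate solution is

$$
F_k=e^{-iEt+iLS_k}\,L^{-(k+1)/2}A_k\Theta_k\,(1+L^{-1}\hat\Lambda)|b\rangle,\qquad\Phi=\sum_{k<K}u_k^*F_k .
$$

Since $\|b\|$ is bounded, the number distribution has Poisson tails. Projections onto $\mathcal H_{n-k}$ therefore change these vectors by $O(L^{-\infty})$, and we omit them.

**Lemma 4.** *We have*

$$
(\mathcal K_k-i\partial_t)F_k=F_k^{\rm in}+\int a_x^\dagger F_k^{\rm out}(x)\,dx+r_k,\qquad|\langle u,r_k\rangle|\le o(L^{-1})\|u\|_1 ,
$$

*with $F_0^{\rm in}=0$. Regard $x$ as $x_{k+1}$. Then $F_k^{\rm out}$ and $F_{k+1}^{\rm in}$ satisfy the support hypothesis of Lemma 3 at level $k+1$. Their norms $\|\cdot\|_*$ are $O((L\ell)^{-1/2})$, and*

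$$
\ell\int_0^{t_*}\|F_k^{\rm out}+F_{k+1}^{\rm in}\|^2dt\le C\varepsilon^2+o(1),\qquad k<K-1 . \tag{A9}
$$

*Proof.* Conjugation by the phase turns $\mathcal K_k-i\partial_t$ into

$$
-i\Big(\partial_t+v\partial_X+\sum_j\pi_j\partial_{x_j}\Big)-\frac{i\operatorname{div}(v,\pi)}{2L}-\frac{\partial_X^2}{2M}-\sum_j\frac{\partial_{x_j}^2}{2}+H_f+V_1+V_2 .
$$

We use $a_x|b\rangle=b(x)|b\rangle$, $\partial|b\rangle=a^\dagger(\partial b)|b\rangle$ and $H_f|b\rangle=a^\dagger(-b''/2)|b\rangle$. Also, $\|\partial_Xb\|\le C(\ell/L)^{1/2}$ and $\|\partial_{x_j}b\|\le C/L$. All terms in which a derivative falls on $\Theta_k$ are collected in $F_k^{\rm in}$. The others are as follows.

*(a) Terms with no creation operator.* The annihilation part of $V_1$ gives $L^{-1}\gamma\phi\,(B+z_k)|_{\xi'=\xi}$. By (A6), it cancels the transport terms up to $o(L^{-1})$. Second derivatives of $A_k$ are $O(L^{-2})$.

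*(b) Terms with one creation operator.* Derivatives acting on the variable $y=x-X$ give $L^{-1/2}B$ times

$$
ivY'-\frac{Y''}{1+\alpha}=-i|v|\,\delta(y)+e^{iwy}\Big(\frac{i|v|}{\ell}\Theta'+\frac{\Theta''}{(1+\alpha)\ell^2}\Big),
$$

where $\Theta'$ and $\Theta''$ are evaluated at $\sigma y/\ell$. The delta term cancels the creation part of $V_1$ exactly. The other term defines $F_k^{\rm out}$.

The slow transport of $b$ is $o(L^{-1})$ in norm, because $DB=0$ and $Dz_k=o(1)$. The remaining mixed derivatives, including those shared between $A_k$ and $b$, are $O(\ell^{3/2}L^{-3/2})$. By (A1), the term from $V_2$ pairs with $u$ to give $O(N^{-1/2}L^{-1/2}n^{1/4})\|u\|_1=O(L^{-17/16})\|u\|_1$.

*(c) Terms with two creation operators.* Up to $o(L^{-1})$, they equal $-a^\dagger(d(\cdot-X))^2/(2ML)$. The free operator acting on the kernel of $L^{-1}\hat\Lambda$ gives $L^{-1}h_2\Lambda$. By (A8), the two cancel up to $O(L^{-1}\ell^{-1/2})$.

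*(d) Other terms containing $\hat\Lambda$.* Those containing $V_1+V_2$, or derivatives of $b$, are $O(L^{-1-5/16}\ell^6)\|u\|_1$ by (A1), (A2) and (A8). Each slow derivative of $\Lambda$ gains a factor $\ell^5/L$. All these terms are $o(L^{-1})$.

It remains to compare the boundary terms. With $y=y_{k+1}$, and up to $o((L\ell)^{-1/2})$ in norm,

$$
F_k^{\rm out}=e^{-iEt+iLS_k+iwy}\,L^{-(k+2)/2}\,\gamma\phi A_k\Theta_k\,\ell^{-1}\Theta'(\sigma y/\ell)\,|b_k\rangle,
$$

$$
F_{k+1}^{\rm in}=-i|v|\,e^{-iEt+iLS_{k+1}}\,L^{-(k+2)/2}A_{k+1}\,\ell^{-1}\Theta'(\sigma y/\ell)\,|b_{k+1}\rangle .
$$

Here $v$, $w$ and $\sigma$ refer to level $k$, and $b_k$ denotes $b$ at level $k$. On the common support, $LS_{k+1}=LS_k+wy+O(\ell^2/L)$. So (A7) gives (A9). The support properties follow from the construction. The bounds on $\|\cdot\|_*$ hold because, apart from $e^{-iEt}$, time enters only through $\tau$. ∎

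### A.4. Completion of the proof

Let $\Xi(t)$ be as in Lemma 3. Differentiate $\langle\Xi,\Phi\rangle=\sum_k\langle u_k[\Xi],F_k\rangle$, using (A4) and Lemma 4.

The terms $\langle Q_k,F_k\rangle$ are $O(L^{-\infty})$, since $F_k$ vanishes for $|y_j|<\ell$. Inserting $\chi_{k+1}(p)$ in front of $F_k^{\rm out}$ also costs $O(L^{-\infty})$, since its envelope is smooth on the scale $\ell$. The initial difference $\Psi(0)-\Phi(0)$ has norm at most $C\varepsilon+o(1)$.

Apply Lemma 3 to each $F_k^{\rm out}+F_{k+1}^{\rm in}$ and to the unmatched term $F_{K-1}^{\rm out}$. With $\delta\Psi=\tilde\Psi(t_*)-\Phi(t_*)$, this gives

$$
|\langle\Xi(t_*),\delta\Psi\rangle|\le C\varepsilon+C_\varepsilon\|u_K[\Xi(t_*)]\|+o(1). \tag{A10}
$$

Let $\Pi$ project onto the states in which at least one of the intervals $J_1,\dots,J_K$ contains no excitation. It commutes with $H_0$ and with all impurity observables, and $u_K\Pi=0$.

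Once its phase is removed, $F_k$ is, up to $o(1)$, the dilation by $L$ of a fixed vector with finite moments of $\mathcal N$. Its impurity velocity and labelled momenta therefore concentrate on the local values $v$ and $\pi_j$. The kinetic energy of its other excitations tends to zero in probability. Consequently:

- the vectors $u_k^*F_k$ are asymptotically orthogonal, with impurity statistics given by $\varrho_k$;
- $\Pi\Phi=\Phi+o(1)$;
- the distribution of $H_0$ in $\Phi$ concentrates at $E$.

Take $\vartheta\in C_c^\infty(-\infty,E+1)$ equal to one near $E$. By (A2) and the resolvent identity, $\|\vartheta(\tilde H)-\vartheta(H_0)\|\to0$ for every such $\vartheta$. The distribution of $H_0$ is concentrated at $E$ initially, and $\tilde H$ is conserved. So it is also concentrated at $E$ in $\tilde\Psi(t_*)$.

Now choose

$$
\Xi(t_*)=\vartheta(\tilde H)\,\Pi\,\delta\Psi=\Pi\,\delta\Psi+o(1).
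$$

By Lemma 2,

$$
\|u_K[\Xi(t_*)]\|^2=\langle(1-\Pi)\Xi(t_*),\,u_K^*u_K\Xi(t_*)\rangle\to0 .
$$

Equation (A10) then yields

$$
\limsup_{L\to\infty}\|\Pi\tilde\Psi(t_*)-\Phi(t_*)\|^2\le C\varepsilon . \tag{A11}
$$

On the range of $1-\Pi$ we have $H_f\ge\frac12\sum_{j\le K}m_j^2$. Since $H_I$ and $H_f$ commute and their sum concentrates at $E$,

$$
H_I\le E_K+o(1)\quad\text{in probability on }(1-\Pi)\tilde\Psi(t_*). \tag{A12}
$$

By Lemma 1, these statements transfer to the exact state. They hold at every fixed $\tau\le\tau_*$, by the same argument.

*Proof of Theorem 1.* Take $K=1$ and let $\varepsilon\to0$. By (A11), the component with no recoil atom has energy $E$ and weight $P_0(\tau)$. The other component obeys (A12). As $J_1$ shrinks, $E_1\to E-(1-\alpha^2)(E-U^*)$. ∎

*Proof of Theorem 2.* Equation (A11) identifies the contributions of the velocities $\alpha^k$ with $k<K$. By (A12), the remaining component has speed at most $|\alpha|^K$, up to an error that vanishes as the intervals shrink. Let $\varepsilon\to0$, shrink the intervals, and let $K\to\infty$. This proves the theorem whenever $h(0)=0$.

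Since $\langle P^2\rangle$ is uniformly bounded, the convergence extends to $h(v)=v$. The exact continuity equation reads

$$
\frac{d}{d\tau}\langle f(X/L)\rangle=\operatorname{Re}\langle f'(X/L)\,P/M\rangle .
$$

Dominated convergence now gives

$$
\langle f(X/L)\rangle\to\mathbb Ef(\xi_0)+\int_0^\tau\mathbb E\big[f'(\xi_{\tau'})v_{\tau'}\big]\,d\tau'=\mathbb Ef(\xi_\tau).
$$

This is the case of constant $h$, and the general case follows by linearity. ∎
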